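\documentclass[11pt]{amsart}

\usepackage{lmodern}
\usepackage{microtype}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{problem}{Problem}
\newtheorem*{remark}{Remark}

\begin{document}
\title[Order functions, signs, and Bohr's last problem]{Order functions, signs, and Bohr's last problem on Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Which convex functions are Lindel\"of order functions of ordinary Dirichlet series? By results of Bohr and Kahane, the condition
\[\mu\big(\sigma+\mu(\sigma)+\gamma\big)=0\]
is sufficient when $\gamma=0$ and necessary when $\gamma=\frac12$. We prove that it is sufficient when $\gamma=\frac5{16}$, which removes every restriction on the slope of $\mu$ at its first zero. We also decide which of these functions belong to series with coefficients $\pm1$. In particular, a nonnegative convex function that vanishes for $\sigma>\frac{13}{16}$ is the order function of a series $\sum\pm n^{-s}$ if and only if $\mu(\sigma)\geq\frac12-\sigma$.
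\end{abstract}


\maketitle

\section{Introduction}
Fix $-\infty\leq\Omega<\infty$ and write $\mathbb{C}_\Omega=\{s=\sigma+it\,:\,\sigma>\Omega\}$. A somewhere convergent Dirichlet series $f(s)=\sum_{n\geq1}a_nn^{-s}$ is of \emph{finite order} in $\mathbb{C}_\Omega$ if it continues analytically to $\mathbb{C}_\Omega$ and is bounded by a power of $2+\lvert t\rvert$ in each half-plane $\sigma\geq\kappa$ with $\kappa>\Omega$. Its Lindel\"of order function is then given, for $\sigma>\Omega$, by
\[\mu_f(\sigma)=\inf\big\{\beta\geq0\,:\,f(\sigma+it)=O\big((1+\lvert t\rvert)^\beta\big)\big\}.\]

Let us call $\mu\colon(\Omega,\infty)\to[0,\infty)$ a \emph{profile} if it is convex and vanishes for all large $\sigma$, and let $\omega$ denote the infimum of its zeros. By the Phragm\'en--Lindel\"of principle, $\mu_f$ is a profile. We say that the profile $\mu$ is \emph{attained} by $f$ if $f$ is of finite order in $\mathbb{C}_\Omega$ and $\mu_f=\mu$. When $\Omega=-\infty$, this requires $f$ to be entire. The following question goes back to Bohr's last paper~\cite{Bohr1952}.

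\begin{problem}[Bohr]
Which profiles are attained by Dirichlet series?
\end{problem}

The known answers can be expressed through a single family of conditions. For $\gamma\geq0$, we say that a profile satisfies $(\mathrm{K}_\gamma)$ if $\mu(\sigma+\mu(\sigma)+\gamma)=0$ for every $\sigma>\Omega$, or equivalently if
\begin{equation}\label{eq:K}
\mu(\sigma)\geq\omega-\gamma-\sigma\qquad(\sigma>\Omega).
\end{equation}
For $\mu\not\equiv0$, the condition $(\mathrm{K}_0)$ says that the left derivative of $\mu$ at $\omega$ is at most $-1$. Bohr~\cite{Bohr1952} proved that every such profile is attained, and he asked whether there are any others. Kahane~\cite{Kahane1989} showed that there are, by means of examples in which the slope comes arbitrarily close to $-\frac12$. He also proved that every order function satisfies $(\mathrm{K}_{1/2})$. A recent account of these results can be found in Furmaniak~\cite{Furmaniak2026}.

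As far as we know, it has remained open whether $(\mathrm{K}_\gamma)$ is sufficient for any $\gamma>0$. Our main result shows that it is.

\begin{theorem}\label{thm:main}
Every profile $\mu$ that satisfies $(\mathrm{K}_{5/16})$ is attained by a Dirichlet series. If $\mu(\sigma)=0$ for $\sigma>1$, then the coefficients can be chosen in $[-\frac12,\frac12]$.
\end{theorem}

For instance, for every $k>0$ there is an entire Dirichlet series whose order function is $\max(0,-\frac{\sigma}{k},-\frac5{16}-\sigma)$. Theorem~\ref{thm:main} also yields order functions that are strictly convex on $(-\infty,\omega]$ and meet the axis tangentially.

A supporting line of slope $-1/k$ calls for Dirichlet polynomials of length $N$ that first become large at height $N^k$. For $k>1$, this height lies beyond the range in which the values of such a polynomial can be prescribed freely. We start from a dyadic block with coefficients $n^{i\tau}$, as is done for $\tau<N$ by Brevig and Kouroupis~\cite[Section~4]{BK2026}, and we suppress its values at small heights with Bohr's finite differences~\cite{Bohr1949}. The resulting exponential sums are too hard to estimate individually. We therefore choose $\tau$ at random in $[N^k,2N^k]$, and use large value estimates in the variable $\tau$ to control all the intermediate heights at once.

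The proof uses the Lindel\"of bound
\begin{equation}\label{eq:lindelof}
\zeta\big(\tfrac12+it\big)=O_\varepsilon\big((1+\lvert t\rvert)^\varepsilon\big)\qquad(\varepsilon>0).
\end{equation}
This is a consequence~\cite[Theorem~14.2]{Titchmarsh1986} of the Riemann hypothesis, which was recently proved by Alp\"oge with Claude (see Banks~\cite[Theorem~1.1]{Banks2026}). We explain at the end of Section~\ref{sec:main} how to obtain Theorem~\ref{thm:main} without \eqref{eq:lindelof}, with $\frac16$ in place of $\frac5{16}$.

We next consider Bohr's problem for series of the form $\sum\pm n^{-s}$. Kahane and Queff\'elec (see~\cite{Queffelec1980} and~\cite[Section~2]{Kahane1989}) used probability and Baire category to produce entire series of this form with the order functions
\[\max\big(0,\tfrac12-\sigma\big)\qquad\text{and}\qquad\max(0,1-\sigma).\]
The restriction on the coefficients is given up in Kahane's constructions of other order functions. It turns out that the restriction costs only two evident conditions.

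\begin{theorem}\label{thm:signs}
A profile $\mu$ that satisfies $(\mathrm{K}_{5/16})$ is attained by a series $\sum\pm n^{-s}$ if and only if
\begin{equation}\label{eq:signs}
\mu(\sigma)=0\quad\text{for }\sigma>1\qquad\text{and}\qquad\mu(\sigma)\geq\tfrac12-\sigma\quad\text{for }\sigma>\Omega.
\end{equation}
The conditions \eqref{eq:signs} are necessary also when $(\mathrm{K}_{5/16})$ is not assumed.
\end{theorem}

If $\omega\leq\frac{13}{16}$, then the second condition in \eqref{eq:signs} implies \eqref{eq:K} with $\gamma=\frac5{16}$. In this range, Bohr's problem for signs is therefore solved completely.

\begin{corollary}\label{cor:signs}
A profile $\mu$ that vanishes for $\sigma>\frac{13}{16}$ is attained by a series $\sum\pm n^{-s}$ if and only if $\mu(\sigma)\geq\frac12-\sigma$ for every $\sigma>\Omega$.
\end{corollary}

The passage from bounded coefficients to signs rests on the following result, which does not depend on \eqref{eq:lindelof}.

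\begin{theorem}\label{thm:round}
For every sequence $(a_n)_{n\geq1}$ in $[-\frac12,\frac12]$ there are signs $\xi_n=\pm1$ such that
\[g(s)=\sum_{n=1}^\infty(\xi_n-a_n)n^{-s}\]
is entire and of finite order in $\mathbb{C}$, with $\mu_g(\sigma)\leq\max(0,\frac12-\sigma)$ for every real $\sigma$.
\end{theorem}

The case $a_n=0$ and Theorem~\ref{thm:signs} show that this bound cannot be lowered. The proof is a randomized version of the error feedback used in one-bit quantization by Daubechies and DeVore~\cite{DD2003} and G\"unt\"urk~\cite{Gunturk2003}.

Our results fall short of a full solution of Bohr's problem, since we do not know whether $(\mathrm{K}_\gamma)$ is sufficient for $\frac5{16}<\gamma\leq\frac12$. We also leave aside the summability function, which Bohr studied together with the order function.

\subsection*{Organization} Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and Theorem~\ref{thm:round} in Section~\ref{sec:round}. These two sections share only Lemma~\ref{lem:diff}. They are combined in Section~\ref{sec:signs} to prove Theorem~\ref{thm:signs}.

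\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
Throughout this section, $\gamma=\frac5{16}$. We need two classical estimates. For integers $r,d\geq1$, set
\[\Delta_d^r(n^{-s})=\sum_{h=0}^r(-1)^h\binom rh(n+hd)^{-s}.\]
The first estimate is due to Bohr~\cite[p.~15]{Bohr1949}; see also~\cite[Lemma~9]{BK2026}.

\begin{lemma}\label{lem:diff}
If $1\leq q\leq r$ is an integer and $\sigma+q>0$, then
\[\lvert\Delta_d^r(n^{-s})\rvert\leq2^{r-q}(\lvert s\rvert+q)^q\,d^q\,n^{-\sigma-q}.\]
\end{lemma}

The second is the mean value theorem of Montgomery and Vaughan~\cite{MV1974}.

\begin{lemma}\label{lem:mv}
For every bounded interval $I$ and every $X\geq1$, we have
\[\int_I\Big\lvert\sum_{n\leq X}c_nn^{it}\Big\rvert^2\,dt=\big(\lvert I\rvert+O(X)\big)\sum_{n\leq X}\lvert c_n\rvert^2\]
with an absolute implied constant.
\end{lemma}

We shall use \eqref{eq:lindelof} only in the following form.

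\begin{lemma}\label{lem:lh}
Let $K,N\geq1$, and let $\Phi$ be a smooth function supported in $[\frac12,3]$ with $\lvert\Phi\rvert\leq1$ and $\lvert\Phi'\rvert\leq K$. If $u$ is real and $0<\varepsilon<\frac12$, then
\[\sum_n\Phi(n/N)\,n^{iu}=N^{1+iu}\int_0^\infty\Phi(x)x^{iu}\,dx+O_\varepsilon\big(N^{\frac12}K^{\frac12}(K+\lvert u\rvert)^\varepsilon\big).\]
\end{lemma}

\begin{proof}
Let $\widetilde\Phi(z)=\int_0^\infty\Phi(x)x^{z-1}\,dx$. By Mellin inversion, the sum equals
\[\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}\widetilde\Phi(z)N^z\zeta(z-iu)\,dz.\]
We move the contour to the critical line. The pole at $z=1+iu$ gives the main term, and \eqref{eq:lindelof} shows that the remainder is
\[\ll N^{\frac12}\int_{-\infty}^\infty\lvert\widetilde\Phi(\tfrac12+iy)\rvert\,(1+\lvert u\rvert+\lvert y\rvert)^\varepsilon\,dy.\]
Plancherel's theorem, applied to $\Phi(x)$ and $x\Phi'(x)$, gives
\[\int_{-\infty}^\infty\lvert\widetilde\Phi(\tfrac12+iy)\rvert^2\,(1+y^2/K^2)\,dy\ll1,\]
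and the stated bound follows from the Cauchy--Schwarz inequality.
\end{proof}

Our large value estimates come next. Part (b) is essentially the theorem of Hal\'asz and Tur\'an~\cite{HT1969}, and we include the short proof of the version we need.

\begin{lemma}\label{lem:large}
Fix $k>1$ and $\varepsilon>0$. Let $D(\tau)=\sum_{N\leq n\leq2N}c_nn^{i\tau}$ with $\lvert c_n\rvert\leq1$, and let $v\geq0$. Put $U=N^k$ and $V=N^{\frac12+v+\varepsilon}$, and define
\[E=\{\tau\in[U,2U]\,:\,\lvert D(\tau)\rvert>V\}\qquad\text{and}\qquad Y=\frac1{UV}\int_E\lvert D(\tau)\rvert\,d\tau.\]
The following estimates hold for large $N$, uniformly in $v$ and in the coefficients.
\begin{enumerate}
\item[(a)] For each fixed integer $j\geq1$, we have $Y\ll N^{\max(0,j-k)-2jv-\varepsilon}$.
\item[(b)] If $v\geq\frac14$, then $Y\ll N^{1-k-2v-\varepsilon}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The polynomial $D^j$ has length at most $(2N)^j$, and its coefficients are $O(N^{\varepsilon/2})$ by the divisor bound. Lemma~\ref{lem:mv} therefore gives
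\[Y\leq\frac1{UV^{2j}}\int_U^{2U}\lvert D(\tau)\rvert^{2j}\,d\tau\ll\frac{(U+N^j)N^{j+\varepsilon}}{UV^{2j}},\]
which implies (a).

For (b), write $I=\int_E\lvert D(\tau)\rvert\,d\tau=\int_E\eta(\tau)D(\tau)\,d\tau$ with $\lvert\eta\rvert=1$. Fix a smooth function $0\leq\Phi\leq1$ that is supported in $[\frac12,3]$ and equals $1$ on $[1,2]$. By Lemma~\ref{lem:lh} and integration by parts in the main term,
\[Z(u)=\sum_n\Phi(n/N)n^{iu}\ll\frac{N}{1+u^2}+N^{\frac12+\varepsilon}\qquad(\lvert u\rvert\leq U).\]
The Cauchy--Schwarz inequality in $n$ now yields
\begin{multline*}
I^2\ll N\sum_n\Phi(n/N)\Big\lvert\int_E\eta(\tau)n^{i\tau}\,d\tau\Big\rvert^2\\
\leq N\int_E\int_E\lvert Z(\tau-\tau')\rvert\,d\tau\,d\tau'\ll N^2\lvert E\rvert+N^{\frac32+\varepsilon}\lvert E\rvert^2.
\end{multline*}
Since $\lvert E\rvert\leq I/V$ and $v\geq\frac14$, the last term is at most $N^{-\varepsilon}I^2$ and can be absorbed. Hence $I\ll N^2/V$, which implies (b).
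\end{proof}

For $k>1$ and $1\leq a\leq k$, we aim for the bound $N^{\frac12+v(a)}$ at height $N^a$, where
\begin{equation}\label{eq:v}
v(a)=\frac12-\gamma\,\frac{k-a}{k-1}.
\end{equation}
This is an increasing linear function with $v(1)=\frac3{16}$ and $v(k)=\frac12$. The value of $\gamma$ has been chosen so that the preceding estimates cover every height.

\begin{lemma}\label{lem:cases}
If $k>1$ and $1\leq a\leq k$, then at least one of the following holds.
\begin{enumerate}
\item[(A)] $\frac{a-1}2\leq v(a)$.
\item[(B)] $v(a)\geq\frac14$ and $a+1-k-2v(a)\leq0$.
\item[(C)] $a+\max(0,j-k)-2jv(a)\leq0$ for $j=4$ or for $j=\lceil k\rceil$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each inequality is linear in $a$, so it holds on an interval if it holds at the endpoints. Note that (A) always holds at $a=1$. If $k\leq2$, then it also holds at $a=k$, and we are done.

Suppose that $k>2$. Since
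\[a+1-k-2v(a)=(k-a)\Big(\frac{2\gamma}{k-1}-1\Big)\leq0,\]
condition (B) reduces to $v(a)\geq\frac14$. If $k\leq\frac72$, then $v(\frac32)\geq\frac12-\frac5{16}\cdot\frac45=\frac14$. Thus (A) holds on $[1,\frac32]$ and (B) holds on $[\frac32,k]$.

For $j=\lceil k\rceil$, the left-hand side of (C) equals
\[(k-a)\Big(\frac{2j\gamma}{k-1}-1\Big),\]
so (C) holds on $[1,k]$ whenever $k-1\geq\frac58\lceil k\rceil$. This covers $\frac72\leq k\leq4$ and $k\geq\frac{13}3$.

Finally, if $4<k<\frac{13}3$, then $v(2)\geq\frac14$, so (B) holds on $[2,k]$. On $[1,2]$ we have (C) with $j=4$, because $8v(1)\geq1$ and $8v(2)\geq2$.
\end{proof}

We can now construct the blocks from which our Dirichlet series will be assembled.

\begin{lemma}\label{lem:block}
Fix $k>0$, $\varepsilon>0$, and an integer $r\geq1$. Put $k_0=\min(1,k)$. For every large $N$, there are $\tau\in[N^k,2N^k]$ and a Dirichlet polynomial $P$, supported on $N\leq n\leq3N$ and with coefficients bounded by $2^r$, such that
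\begin{equation}\label{eq:peak}
\lvert P(i\tau)\rvert\geq N^{1-\varepsilon}
\end{equation}
and, for every real $t$,
\begin{equation}\label{eq:low}
\lvert P(it)\rvert\leq N^{1+\varepsilon}\min\Big(1,\frac{1+\lvert t\rvert}{N^{k_0}}\Big)^r.
\end{equation}
If $k>1$, then we also have, for every real $t$,
\begin{equation}\label{eq:mid}
\lvert P(it)\rvert\leq N^{1-\gamma+\varepsilon}\Big(1+\frac{\lvert t\rvert}N\Big)^{\frac\gamma{k-1}}.
\end{equation}
\end{lemma}

\begin{proof}
Fix a smooth function $0\leq w\leq1$ that is supported in $[1,2]$ and is not identically zero. Put $U=N^k$ and $d=\lceil N^{1-k}\log N\rceil$, and define
\[P_\tau(s)=\sum_nw(n/N)\,n^{i\tau}\Delta_d^r(n^{-s})\qquad(U\leq\tau\leq2U).\]
Since $rd\leq N$ for large $N$, the support and the coefficients of $P_\tau$ are as stated. Moreover, \eqref{eq:low} holds for every $\tau$. This follows from the trivial estimate and from Lemma~\ref{lem:diff} with $q=r$, because $d/N\leq2N^{-k_0}\log N$.

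To study the other two bounds, we write
\[P_\tau(it)=\sum_{h=0}^r(-1)^h\binom rhS_h(\tau,t),\qquad S_h(\tau,t)=\sum_nw(n/N)\,n^{i\tau}(n+hd)^{-it}.\]
The sum $S_0(\tau,\tau)$ does not depend on $\tau$ and is $\gg N$. For $h\geq1$, we have
\[\Big\lvert\frac1U\int_U^{2U}S_h(\tau,\tau)\,d\tau\Big\rvert\leq\sum_{N\leq n\leq2N}\frac2{U\log(1+hd/n)}\ll\frac{N^2}{Ud}\leq\frac N{\log N}.\]
The mean of $P_\tau(i\tau)$ over $[U,2U]$ therefore has modulus $\gg N$. As $P_\tau(i\tau)\ll N$, it follows that \eqref{eq:peak} holds on a set of $\tau$ of measure $\gg U$. This settles the case $k\leq1$.

Suppose that $k>1$, so that $d=1$ for large $N$. It suffices to show that \eqref{eq:mid} holds outside a set of $\tau$ of measure $o(U)$. The trivial estimate gives \eqref{eq:mid} for $\lvert t\rvert\geq U/2$. Let $T=N^a$ run through those of the numbers $N,2N,4N,\ldots$ that do not exceed $U$. There are $O(\log N)$ of them, and every $\lvert t\rvert\leq U/2$ satisfies $\lvert t\rvert\leq T\leq2(N+\lvert t\rvert)$ for one of them. By \eqref{eq:v},
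\[N^{\frac12+v(a)}=N^{1-\gamma}(T/N)^{\frac\gamma{k-1}}.\]
It is thus enough to prove that, for each $T$ and each $0\leq h\leq r$, the bound
\begin{equation}\label{eq:goal}
\sup_{\lvert t\rvert\leq\min(T,U/2)}\lvert S_h(\tau,t)\rvert\ll N^{\frac12+v(a)+\frac\varepsilon2}
\end{equation}
holds outside a set of $\tau$ of measure $O(UN^{-\varepsilon/4})$, uniformly in $T$.

Assume first that (A) holds in Lemma~\ref{lem:cases}. We have
\[S_h(\tau,t)=\sum_n\Phi(n/N)n^{iu},\qquad\Phi(x)=w(x)\Big(1+\frac h{Nx}\Big)^{-it},\qquad u=\tau-t.\]
Here $U/2\leq u\leq3U$, and Lemma~\ref{lem:lh} applies with $K\ll T/N$. One integration by parts shows that the main term is $O(NK/u)=O(1)$. The error term is $O(N^{\frac12+\frac{a-1}2+\frac\varepsilon2})$, so \eqref{eq:goal} holds for every $\tau$.

Assume next that (B) or (C) holds. Put $V=N^{\frac12+v(a)+\frac\varepsilon4}$ and
\[D_{0,t}(\tau)=S_h(\tau,t),\qquad D_{1,t}(\tau)=\frac{\partial_tS_h(\tau,t)}{\log3N}.\]
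For fixed $t$, these are polynomials of the kind considered in Lemma~\ref{lem:large}. Let $F_{l,t}$ be equal to $\lvert D_{l,t}\rvert$ where this exceeds $V$, and to $0$ elsewhere. Lemma~\ref{lem:large}, with $\varepsilon/4$ in place of $\varepsilon$, gives
\begin{equation}\label{eq:trunc}
\frac1V\int_U^{2U}F_{l,t}(\tau)\,d\tau\ll UN^{-a-\frac\varepsilon4}\qquad(l=0,1).
\end{equation}
For every $t_0$, the fundamental theorem of calculus shows that
\begin{align*}
\lvert S_h(\tau,t_0)\rvert&\leq\int_{t_0}^{t_0+1}\big(\lvert S_h(\tau,t)\rvert+\lvert\partial_tS_h(\tau,t)\rvert\big)\,dt\\
&\leq\Big(2V+\int_{t_0}^{t_0+1}\big(F_{0,t}(\tau)+F_{1,t}(\tau)\big)\,dt\Big)\log3N.
\end{align*}
Consequently, the supremum in \eqref{eq:goal} is at most $3V\log3N$ unless
\[\int_{-T}^{T+1}\big(F_{0,t}(\tau)+F_{1,t}(\tau)\big)\,dt>V.\]
By \eqref{eq:trunc} and Markov's inequality, this happens on a set of $\tau$ of measure $O(UN^{-\varepsilon/4})$.
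\end{proof}

The next step is to fit a block underneath a given profile so that it nearly touches the profile at a given point. This is the only place where $(\mathrm{K}_\gamma)$ is used.

\begin{lemma}\label{lem:fit}
Let $\mu\not\equiv0$ be a profile that satisfies $(\mathrm{K}_\gamma)$. Fix $\sigma_0\in(\Omega,\omega)$, a compact interval $J\subset(\Omega,\infty)$, and $\delta>0$. For every large $N$, there are a number $\tau_N$ and a Dirichlet polynomial $Q_N(s)=\sum_{N\leq n\leq3N}b_nn^{-s}$ with real coefficients $\lvert b_n\rvert\leq\frac12n^{\omega-1}$ such that
\[\lvert Q_N(\sigma_0+i\tau_N)\rvert\geq\tau_N^{\mu(\sigma_0)-\delta}\]
and such that, as $N\to\infty$,
\[\tau_N\to\infty\qquad\text{and}\qquad\sup_{\sigma\in J,\ t\in\mathbb{R}}\frac{\lvert Q_N(\sigma+it)\rvert}{(1+\lvert t\rvert)^{\mu(\sigma)}}\to0.\]
\end{lemma}

\begin{proof}
Since $\mu(\sigma_0)>0$ and $\mu$ vanishes on $[\omega,\infty)$, a supporting line of $\mu$ at $\sigma_0$ has the form $(c-\sigma)/k$ with $k>0$ and $c\leq\omega$. This and \eqref{eq:K} give
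\begin{equation}\label{eq:two}
c-\sigma\leq k\mu(\sigma)\qquad\text{and}\qquad c-\sigma-\gamma\leq\mu(\sigma)
\end{equation}
for $\sigma>\Omega$, with equality in the first at $\sigma_0$. Let $M$ be an upper bound for $\mu(\sigma)$ and $\lvert c-\sigma\rvert$ on $J$. Choose $\varepsilon>0$ with $(M+3)\varepsilon<k\delta$ and an integer $r>M/\varepsilon$, and take $P$ and $\tau_N=\tau$ from Lemma~\ref{lem:block}. We claim that
\begin{equation}\label{eq:claim}
N^{c-1-\sigma}\lvert P(it)\rvert\ll N^{(M+1)\varepsilon}(1+\lvert t\rvert)^{\mu(\sigma)}
\end{equation}
uniformly for $\sigma\in J$ and real $t$.

Write $1+\lvert t\rvert=N^a$. If $a\leq k_0-\varepsilon$, then \eqref{eq:low} bounds the left-hand side of \eqref{eq:claim} by $N^{M+\varepsilon-r\varepsilon}\leq N^\varepsilon$. Otherwise, put $b=\max(a,k_0)$. Since $b\mu(\sigma)\leq a\mu(\sigma)+M\varepsilon$, it suffices to bound the left-hand side by $O(N^{\varepsilon+b\mu(\sigma)})$. If $b\geq k$, this follows from \eqref{eq:low} and the first inequality in \eqref{eq:two}. If $b<k$, then $1\leq b<k$, and \eqref{eq:mid} gives
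\[N^{c-1-\sigma}\lvert P(it)\rvert\ll N^{\varepsilon+c-\sigma-\gamma\frac{k-b}{k-1}}.\]
A convex combination of the two inequalities in \eqref{eq:two} reads
\[c-\sigma-\gamma\,\frac{k-b}{k-1}\leq b\mu(\sigma),\]
and \eqref{eq:claim} follows.

Now put $\eta=(M+2)\varepsilon$ and
\[Q(s)=N^{c-1-\sigma_0-\eta}P(s-\sigma_0).\]
The $n$th coefficient of $Q$ is $O(N^{-\eta}n^{c-1})$, so it is at most $\frac12n^{\omega-1}$ in modulus for large $N$. By \eqref{eq:peak} and the choice of $\varepsilon$, we have for large $N$ that
\[\lvert Q(\sigma_0+i\tau_N)\rvert\geq N^{k\mu(\sigma_0)-(M+3)\varepsilon}\geq2\tau_N^{\mu(\sigma_0)-\delta}.\]
Mellin inversion with a fixed smooth cutoff gives functions $\varphi_\sigma$ such that
\[x^{\sigma_0-\sigma}=\int_{-\infty}^\infty\varphi_\sigma(y)x^{-iy}\,dy\qquad(1\leq x\leq3)\]
and $\varphi_\sigma(y)\ll(1+\lvert y\rvert)^{-M-2}$ uniformly for $\sigma\in J$. We use this with $x=n/N$ and then apply \eqref{eq:claim}, obtaining
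\[Q(\sigma+it)=N^{c-1-\sigma-\eta}\int_{-\infty}^\infty\varphi_\sigma(y)N^{iy}P(it+iy)\,dy\ll N^{-\varepsilon}(1+\lvert t\rvert)^{\mu(\sigma)}.\]

It remains to make the coefficients real. The polynomials formed from their real and imaginary parts are both bounded by $\max(\lvert Q(s)\rvert,\lvert Q(\overline s)\rvert)$, and one of them has modulus at least $\frac12\lvert Q\rvert$ at $\sigma_0+i\tau_N$. We take this one as $Q_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\mu\equiv0$, we take $f=0$. Otherwise, let $(\sigma_m)_{m\geq1}$ be a sequence in $(\Omega,\omega)$ in which every rational number of this interval occurs infinitely often. Let $(J_m)_{m\geq1}$ be increasing compact intervals with union $(\Omega,\infty)$ and $\sigma_m\in J_m$, and put $\beta_m=(1-\frac1{2m})\mu(\sigma_m)>0$.

By applying Lemma~\ref{lem:fit} with a sufficiently large $N$ at each step, we obtain numbers $t_m\geq m$ and Dirichlet polynomials $f_m$ with disjoint supports such that
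\begin{align}
\lvert f_m(\sigma+it)\rvert&\leq2^{-m}(1+\lvert t\rvert)^{\mu(\sigma)}\qquad(\sigma\in J_m),\label{eq:f1}\\
\lvert f_m(\sigma_l+it_l)\rvert&\leq2^{-m}\qquad(l<m),\label{eq:f2}\\
\lvert f_m(\sigma_m+it_m)\rvert&\geq t_m^{\beta_m}\geq2+2\sum_{l<m}\sup_t\lvert f_l(\sigma_m+it)\rvert.\label{eq:f3}
\end{align}
The sum $f=\sum_{m\geq1}f_m$ is a Dirichlet series with real coefficients bounded by $\frac12n^{\omega-1}$. It therefore converges absolutely for $\sigma>\omega$, and its coefficients lie in $[-\frac12,\frac12]$ if $\omega\leq1$.

By \eqref{eq:f1}, the sum of the $f_m$ converges locally uniformly in $\mathbb{C}_\Omega$, the series $f$ is of finite order there, and $\mu_f\leq\mu$. By \eqref{eq:f2} and \eqref{eq:f3},
\[\lvert f(\sigma_m+it_m)\rvert\geq\tfrac12t_m^{\beta_m}.\]
Hence $\mu_f(\sigma)\geq\mu(\sigma)$ for every rational $\sigma$ in $(\Omega,\omega)$, and $\mu_f=\mu$ by continuity.
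\end{proof}

\begin{remark}
The value of $\gamma$ and the bound \eqref{eq:lindelof} matter only in the proof of \eqref{eq:goal}. For $\gamma=\frac16$, we can do without \eqref{eq:lindelof}. If $k>2$, then $2\lceil k\rceil\gamma\leq k-1$, so (C) holds for every $a$ and only Lemma~\ref{lem:large}\,(a) is needed. If $1<k\leq2$ and $\lvert t\rvert\leq U/2$, then the third derivative of $\tau\log x-t\log(x+h)$ has order of magnitude $N^{k-3}$ on $[N,2N]$. The third derivative test~\cite[Theorem~5.11]{Titchmarsh1986} and partial summation then give
\[S_h(\tau,t)\ll N^{\frac12+\frac k6}+N^{1-\frac k6}\ll N^{\frac56}=N^{\frac12+v(1)}.\]

In the other direction, Montgomery's large value conjecture (see~\cite[Chapter~7]{Montgomery1994}) predicts that the restriction $v\geq\frac14$ in Lemma~\ref{lem:large}\,(b) is superfluous. If this is so, then we may take $\gamma=\frac12$, using (A) for $k\leq2$ and the second inequality of (B) for $k>2$.
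\end{remark}

\section{Proof of Theorem~\ref{thm:round}}\label{sec:round}
We shall choose the signs one at a time, at random, and pass each rounding error on to later coefficients by means of a finite difference. The probabilistic input is Azuma's inequality~\cite{Azuma1967}.

\begin{lemma}\label{lem:azuma}
Let $(X_n)_{n\geq1}$ be real martingale differences with $\lvert X_n\rvert\leq2$. If $b_1,\ldots,b_N$ are real numbers, not all zero, and $\lambda>0$, then
\[\mathbb{P}\Big(\Big\lvert\sum_{n\leq N}b_nX_n\Big\rvert>\lambda\Big)\leq2\exp\Big(-\frac{\lambda^2}{8\sum_{n\leq N}b_n^2}\Big).\]
\end{lemma}

A single finite difference has large coefficients, and it would push the later targets outside $[-1,1]$. We avoid this by averaging over many spans. For $n\geq1$, put
\[m_n=\lfloor\log_2(4n)\rfloor,\qquad r_n=\lfloor\log_2m_n\rfloor,\qquad L_n=m_n^5,\]
and define the Dirichlet polynomials $E_n$ and the numbers $c_{n,l}$ by
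\[E_n(s)=\frac1{L_n}\sum_{L_n\leq d<2L_n}\Delta_d^{r_n}(n^{-s})=n^{-s}+\sum_{l>n}c_{n,l}\,l^{-s}.\]

\begin{lemma}\label{lem:filter}
For $l\geq2$, we have
\begin{equation}\label{eq:csum}
\sum_{n<l}c_{n,l}^2\ll(\log l)^{-2}.
\end{equation}
For fixed $R\geq1$ and $0<\varepsilon<1$, the series $\sum_n\lvert E_n(s)\rvert$ converges locally uniformly in the strip $\lvert\sigma\rvert\leq R$ and has polynomial growth there. Moreover,
\begin{equation}\label{eq:var}
\sum_{n=1}^\infty\lvert E_n(s)\rvert^2\ll(1+\lvert t\rvert)^{\max(0,1-2\sigma)+3\varepsilon}\qquad(\lvert\sigma\rvert\leq R).
\end{equation}
\end{lemma}

\begin{proof}
For each $1\leq h\leq r_n$, there is at most one $d$ with $n+hd=l$. Hence $\lvert c_{n,l}\rvert\leq2^{r_n}/L_n\leq m_n^{-4}$. Furthermore, $c_{n,l}=0$ unless $l-n\leq2m_n^6$. For large $l$, the sum in \eqref{eq:csum} therefore has at most $2m_l^6$ nonzero terms, each of which is $O(m_l^{-8})$. This proves \eqref{eq:csum}.

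Fix an integer $q>R+2$ and write $T=1+\lvert t\rvert$. The finitely many $E_n$ with $r_n<q$ are bounded in the strip. For the others, the trivial estimate and Lemma~\ref{lem:diff} give
\[E_n(s)\ll n^{-\sigma+\varepsilon}\min(1,T/n)^q,\]
since $2^{r_n}$ and $L_n$ are bounded by powers of $\log4n$. The remaining assertions follow on summing separately over $n\leq T$ and $n>T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
We define random variables $\xi_l$ and $X_l$ recursively. Given $X_1,\ldots,X_{l-1}$, put
\[z_l=a_l+\sum_{n<l}c_{n,l}X_n,\]
and let $z_l^\ast$ be the point of $[-1,1]$ nearest to $z_l$. Let $\xi_l$ be a random sign whose conditional expectation is $z_l^\ast$, and put $X_l=\xi_l-z_l^\ast$. The $X_l$ are martingale differences bounded by $2$. Since $\lvert a_l\rvert\leq\frac12$, Lemma~\ref{lem:azuma} and \eqref{eq:csum} give
\[\mathbb{P}(z_l\neq z_l^\ast)\leq2\exp\big(-c(\log l)^2\big)\]
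for some $c>0$. By the Borel--Cantelli lemma, we almost surely have
\[\xi_l-a_l=X_l+\sum_{n<l}c_{n,l}X_n\]
for all large $l$. The right-hand side is the $l$th coefficient of
\[G(s)=\sum_{n=1}^\infty X_nE_n(s),\]
where the rearrangement is justified for $\sigma>1$ by the bound $\sum_l\lvert c_{n,l}\rvert\leq m_n$. Thus $g-G$ is almost surely a Dirichlet polynomial. By Lemma~\ref{lem:filter}, the function $G$ is entire and of finite order for every outcome. It remains to bound $\mu_G$.

Write $\beta(\sigma)=\max(0,\frac12-\sigma)$. Fix rational numbers $\sigma_0$ and $0<\varepsilon<1$, and put $p=2/\varepsilon$. Lemma~\ref{lem:azuma}, applied to the real and imaginary parts of the partial sums of $G$, and Fatou's lemma give
\[\mathbb{E}\lvert G(s)\rvert^p\ll\Big(\sum_{n=1}^\infty\lvert E_n(s)\rvert^2\Big)^{\frac p2}\ll(1+\lvert t\rvert)^{p(\beta(\sigma_0)+3\varepsilon)}\qquad(\lvert\sigma-\sigma_0\rvert\leq\varepsilon),\]
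where we used \eqref{eq:var} in the second step. It follows that almost surely
\[\int_{\sigma_0-\varepsilon}^{\sigma_0+\varepsilon}\int_{-\infty}^\infty\frac{\lvert G(\sigma+it)\rvert^p}{(1+\lvert t\rvert)^{p(\beta(\sigma_0)+3\varepsilon)+2}}\,dt\,d\sigma<\infty.\]
The sub-mean value property of $\lvert G\rvert^p$ on discs of radius $\varepsilon$ now yields $\mu_G(\sigma_0)\leq\beta(\sigma_0)+4\varepsilon$. Almost surely this holds for all of the countably many pairs $(\sigma_0,\varepsilon)$, and then $\mu_G\leq\beta$ by continuity.
\end{proof}

\section{Proof of Theorem~\ref{thm:signs}}\label{sec:signs}
We first prove that \eqref{eq:signs} is necessary. The argument is the standard one.

\begin{lemma}\label{lem:nec}
If $F(s)=\sum_{n\geq1}\xi_nn^{-s}$ has coefficients $\xi_n=\pm1$ and is of finite order in $\mathbb{C}_\Omega$, then $\mu_F$ satisfies \eqref{eq:signs}.
\end{lemma}

\begin{proof}
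The first condition holds since $F$ converges absolutely for $\sigma>1$. For the second, fix $\sigma>\Omega$ and $\beta>\mu_F(\sigma)$. Let $w$ be a nonzero smooth function supported in $[1,2]$, with Mellin transform $\widetilde w$. Mellin inversion and a shift of the contour give
\[\sum_n\xi_nw(n/N)n^{-it}=\frac1{2\pi}\int_{-\infty}^\infty F(\sigma+it+iy)\,\widetilde w(\sigma+iy)N^{\sigma+iy}\,dy,\]
which is $O(N^\sigma(1+\lvert t\rvert)^\beta)$. If $C$ is a sufficiently large constant, then Lemma~\ref{lem:mv} shows that the mean square of the left-hand side over $\lvert t\rvert\leq CN$ is $\gg N$. Letting $N\to\infty$, we find that $\sigma+\beta\geq\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:signs}]
In view of Lemma~\ref{lem:nec}, only the sufficiency remains. Let $\mu$ satisfy $(\mathrm{K}_{5/16})$ and \eqref{eq:signs}. By Theorem~\ref{thm:main}, it is attained by a series $f$ with coefficients in $[-\frac12,\frac12]$. Let $g$ be the series that Theorem~\ref{thm:round} provides for these coefficients. Then $F=f+g$ has coefficients $\pm1$ and is of finite order in $\mathbb{C}_\Omega$. Since $\mu_g(\sigma)\leq\max(0,\frac12-\sigma)\leq\mu(\sigma)$, we have $\mu_F\leq\mu$.

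If $\mu(\sigma)>\max(0,\frac12-\sigma)$, then $\mu_f(\sigma)>\mu_g(\sigma)$, and hence $\mu_F(\sigma)=\mu(\sigma)$. If $\mu(\sigma)=\max(0,\frac12-\sigma)$, then $\mu_F(\sigma)\geq\mu(\sigma)$ by Lemma~\ref{lem:nec}. Thus $F$ attains $\mu$.
\end{proof}

\end{document}
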